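# Stability of the Exit Time for Arbitrary Lévy Processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\tau_u$ be the time at which a Lévy process first exceeds $u$. We determine when $\tau_u$, given that it is finite, is asymptotic in probability to a deterministic function of $u$. Nothing is assumed about the long-run behaviour of the process or about the function. For processes drifting to $-\infty$, Cramér's condition turns out to be necessary. The same criterion governs the time of the last maximum before passage, which answers a question of Griffin and Maller. For unconditioned passage times we also find the exact order of the error, uniformly over all Lévy processes, and give criteria on the Lévy triplet for the limits $0$ and $\infty$.

## 1. Introduction

A Lévy process with mean $c\in(0,\infty)$ takes time close to $u/c$ to rise above a high level $u$. Griffin and Maller [10, Theorem 2.1] found exactly when the passage time is *stable* in this sense, assuming that $\limsup_{t\to\infty}X_t=\infty$: one has $\tau_u/u\to1/c$ in probability if and only if $X_t/t\to c$ in probability. They proved a parallel result as $u\downarrow0$. In [12] they admitted arbitrary norming functions, as Kesten and Maller [14] had done for random walks.

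These results omit the processes that drift to $-\infty$, for which one must condition on $\tau_u<\infty$. There [10] gives only a sufficient condition. Our main result, Theorem 2.1, is a necessary and sufficient condition covering every process that can pass a positive level, and every norming function. Theorem 2.2 makes the unconditioned equivalences quantitative, and Theorem 2.3 settles the unconditioned cases $c=0$ and $c=\infty$.

Let $X$, with $X_0=0$, have triplet $(\gamma,\sigma^2,\Pi)$, so that $Ee^{i\xi X_t}=e^{t\Psi(\xi)}$ with
$$\Psi(\xi)=i\gamma\xi-\tfrac12\sigma^2\xi^2+\int\big(e^{i\xi y}-1-i\xi y\mathbf 1_{\{|y|\le1\}}\big)\Pi(dy).$$
Put $\overline X_t=\sup_{s\le t}X_s$ and $\tau_u=\inf\{t\ge0:X_t>u\}$. Call $s$ a *record time* if $X_s=\overline X_s$; every finite $\tau_u$ is one. The time of the last maximum before passage, $G_{\tau_u-}$, is the supremum of the record times in $[0,\tau_u)$.

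Write $\overline\Pi^+(x)=\Pi(x,\infty)$, $\overline\Pi^-(x)=\Pi(-\infty,-x)$, $\overline\Pi=\overline\Pi^++\overline\Pi^-$, and
$$A(x)=\gamma+\overline\Pi^+(1)-\overline\Pi^-(1)+\int_1^x(\overline\Pi^+-\overline\Pi^-)(y)\,dy,\qquad U(x)=\sigma^2+2\int_0^xy\overline\Pi(y)\,dy.$$
These are the mean and variance at time 1 of the process obtained by cutting each jump back to $[-x,x]$. Let $h(x)=U(x)/x^2+|A(x)|/x$, a version of Pruitt's function [17].

We use the following form of the Wiener–Hopf factorisation [3, Chapter VI]. Let $\kappa(a,b)$ be the Laplace exponent of the ascending ladder process $(L^{-1},H)$. Let $\mathbf e$ be an independent exponential time of rate $q>0$, and put $S=\overline X_{\mathbf e}$ and $\widehat S=-\inf_{s\le\mathbf e}X_s$. Then $S$ and $S-X_{\mathbf e}$ are independent, the latter has the law of $\widehat S$, and
$$\phi(\lambda):=\frac1{Ee^{-\lambda S}}=\frac{\kappa(q,\lambda)}{\kappa(q,0)}=1+\mathrm d\lambda+\int_{(0,\infty)}(1-e^{-\lambda y})N(dy).\tag{1.1}$$
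Here $\phi$ is the exponent of the ladder height process of $X$ killed at $\mathbf e$, normalised to have killing rate 1. This subordinator has renewal function $P(S\le\cdot)$, and it passes each level at the same position as the killed process.

Sections 2 and 3 state the results, and Section 4 discusses related work. The proofs occupy Sections 5 and 6, and two examples are worked out in the Appendix.

## 2. Stability

If $-X$ is not a subordinator, then $P^{(u)}=P(\,\cdot\mid\tau_u<\infty)$ is defined for all $u>0$. If $\nu\ge0$ and $Ee^{\nu X_1}=1$, let $P_\nu$ be the Esscher transform, with density $e^{\nu X_t}$ on $\mathcal F_t$. Under $P_\nu$ the process is Lévy, with Lévy measure $\Pi_\nu(dy)=e^{\nu y}\Pi(dy)$ and truncated moments $A_\nu$, $U_\nu$. The value $\nu=0$ is always allowed and gives $P$.

**Theorem 2.1 (Stability in Probability for Every Lévy Process).** *Suppose that $-X$ is not a subordinator, and let $C$ be any positive function. As $u\to\infty$, the following are equivalent:*

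1. *$\tau_u/C(u)\to1$ in $P^{(u)}$-probability;*
2. *$G_{\tau_u-}/C(u)\to1$ in $P^{(u)}$-probability;*
3. *for some $\nu\ge0$ with $Ee^{\nu X_1}=1$, $X_{C(u)}/u\to1$ in $P_\nu$-probability;*
4. *for some $\nu\ge0$ with $Ee^{\nu X_1}=1$,*
$$\frac{C(u)A_\nu(u)}u\to1\quad\text{and}\quad\frac{C(u)U_\nu(u)}{u^2}\to0.\tag{2.1}$$

*The same equivalences hold as $u\downarrow0$, with $P$ in place of $P^{(u)}$ and with $\nu=0$.*

**Remark 2.1.** Take $C(u)=u/c$ with $c\in(0,\infty)$. Then $\tau_u/u\to1/c$ in $P^{(u)}$-probability as $u\to\infty$ if and only if one of the following holds:

- $X_t/t\to c$ in probability;
- $Ee^{\nu X_1}=1$ and $E(X_1e^{\nu X_1})=c$ for some $\nu>0$.

Thus the two situations of [10, Theorems 2.1(a) and 3.1] are the only ones in which linear stability occurs. The implication from (2) to (1) was left open after [10, Theorem 2.4], even for linear norming and $P^{(u)}=P$.

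Without conditioning, the errors in these laws of large numbers all have the same order. We write $f\lesssim g$ if $f$ is at most a constant times $g$, and $f\asymp g$ if also $g\lesssim f$.

**Theorem 2.2 (Exact Rate of Stability).** *Let $X$ be any Lévy process, let $t,u>0$, and let $Z$ be any of $\tau_u/t$, $G_{\tau_u-}/t$, $\overline X_t/u$, $X_t/u$. Then, with absolute constants,*
$$E\big[1\wedge(Z-1)^2\big]\asymp1\wedge\left\{\frac{tU(u)}{u^2}+\Big(\frac{tA(u)}u-1\Big)^2\right\}.\tag{2.2}$$

**Remark 2.2.** The four kinds of stability are therefore equivalent along any sequence of times, levels and processes. In particular, $\overline X_{t_n}/u_n\to1$ in probability implies $X_{t_n}/u_n\to1$ in probability. This answers the question raised after [12, Lemma 2.1].

For the limits $0$ and $\infty$, the examples in [10] and [14] show that $\tau_u$ need not follow the behaviour in probability of $X_t$. The criteria use a function $W$ and a measure $M_t$ on $(0,\infty)$:
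$$W(x)=\frac{2A(x)}x+\frac{U(x)}{x^2}-4\overline\Pi^+(x),\qquad M_t(dy)=\frac{\Pi(dy)}{t^{-1}+h(y)}+\mathbf 1_{\{W(y)>1/t\}}\frac{dy}y.$$

**Theorem 2.3 (The Cases $c=\infty$ and $c=0$).** *Let $X$ be any Lévy process and $C$ any positive function, and let $u\to L$, where $L=0$ or $\infty$.*

*(a) $\tau_u/C(u)\to0$ in probability if and only if $M_{C(u)}(u,\infty)\to\infty$.*

*(b) $\tau_u/C(u)\to\infty$ in probability if and only if $\int(1\wedge y/u)\,M_{C(u)}(dy)\to0$. For $C(u)=u$ this is equivalent to*
$$\limsup_{x\to L}xW(x)\le0\quad\text{and}\quad\int_{(u,\infty)}\frac{\Pi(dy)}{u^{-1}+h(y)}\to0.\tag{2.3}$$

**Remark 2.3.** The arXiv version of [10, Theorem 2.1(b)] asserts that, if $\limsup X_t=\infty$ and $\tau_u/u\to\infty$ in probability as $u\to\infty$, then $X_t/t\to0$ in probability. The Appendix gives a counterexample, and (2.3) is the correct condition.

## 3. Stability in the Insurance Risk Model

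Suppose that $X_t\to-\infty$ a.s. and that $-X$ is not a subordinator. If $X$ represents claims minus premiums, then $\tau_u$ is the ruin time for initial capital $u$. Cramér's condition is
$$Ee^{\nu X_1}=1\quad\text{for some }\nu>0.\tag{3.1}$$
When it holds, $A_\nu(x)\to\mu^*:=E(X_1e^{\nu X_1})\in(0,\infty]$. The following result is the main ingredient of Theorem 2.1.

**Theorem 3.1 (Conditional Stability of the Ruin Time).** *Let $Z_u$ be $\tau_u$ or $G_{\tau_u-}$. There is a positive function $C$ such that $Z_u/C(u)\to1$ in $P^{(u)}$-probability as $u\to\infty$ if and only if (3.1) holds and*
$$x\overline\Pi_\nu^+(x)/A_\nu(x)\to0\quad\text{as }x\to\infty.\tag{3.2}$$
*In that case $C(u)\sim u/A_\nu(u)$.*

Condition (3.2) is automatic when $\mu^*<\infty$, but it can also hold when $\mu^*=\infty$. For example, let $\Pi(dy)=e^{-\nu y}y^{-1-\alpha}dy$ on $(1,\infty)$, with the drift chosen so that (3.1) holds. For $\alpha=1$ the conditioned ruin time is asymptotic to $u/\log u$. For $0<\alpha<1$ no norming makes it stable.

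## 4. Concluding Remarks

Relative stability of $X$ itself is characterised by Doney and Maller [6]. Conditional limit theorems for ruin times are known under various tail hypotheses:

- Cramér's condition with $\mu^*<\infty$ [1], [10];
- subexponential tails [2], [5];
- convolution equivalent tails [11].

Random walks with $\mu^*=\infty$ and regularly varying tilted tails are studied in [15] and [8]. Theorem 3.1 assumes none of these hypotheses.

Several of our tools come from earlier work. The half-period shift in Lemma 6.1 is a device from the strong renewal theorems of Garsia and Lamperti [9] and Erickson [7]. Uchiyama [18] proved such a theorem for relatively stable walks; we need an estimate along selected sequences of levels. Step 3 in the proof of Theorem 3.1 is a short version of the lower-limit argument of Denisov, Foss and Korshunov [4]. The use of bounded infinitely divisible limits in Section 5 follows [12].

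Formula (5.4) is the killed form of Vigon's identity [19]. Product estimates of the type (5.3) appear in Grzywny [13]. Kwaśnicki, Małecki and Ryznar [16] estimate the law of $\overline X_t$ in terms of ladder quantities, and explicitly for a class of symmetric processes.

Theorems 2.2 and 2.3 concern $P$. We do not obtain their analogues under $P^{(u)}$ when $X$ drifts to $-\infty$.

## 5. Proofs for Section 2

All implied constants in this section are absolute.

**Lemma 5.1.** *For $s,x>0$, put $\Delta_0=sU(x)/x^2+(sA(x)/x)^2$. Then*

*(i) $E[1\wedge\sup_{r\le s}(X_r/x)^2]\le9\Delta_0$;*

*(ii) $E[1\wedge(X_s/x)^2]\gtrsim1\wedge\Delta_0$;*

*(iii) $h(x)\lesssim\sup_{|\xi|\le1/x}|\Psi(\xi)|$.*

**Proof.** By scaling, take $s=x=1$. Cutting the jumps back to $[-1,1]$ changes the path on $[0,1]$ with probability at most $U(1)$. Doob's inequality then gives (i).

The Lévy–Khintchine formula gives
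$$U(1)\le-7\int_0^1\operatorname{Re}\Psi(\xi)\,d\xi,\qquad|\operatorname{Im}\Psi(1)-A(1)|\le2U(1),$$
which proves (iii).

Let $\varepsilon=E[1\wedge X_1^2]$. For $|\xi|\le1$ we have $1-|e^{\Psi(\xi)}|\le2\varepsilon$ and $|1-e^{\Psi(\xi)}|\le2\sqrt\varepsilon$. If $\varepsilon\le1/16$, continuity of $\Psi$ yields $-\operatorname{Re}\Psi\le4\varepsilon$ and $|\Psi|\le4\sqrt\varepsilon$ there. The display now gives (ii). ∎

**Proof of Theorem 2.2.** Scale so that $t=u=1$. Write $\tau=\tau_1$, $G=G_{\tau-}$, $Y_s=X_s-s$ and $\Delta=U(1)+(A(1)-1)^2$. For $G<s<\tau$ we have $X_s\le\overline X_G\le X_{G-}\vee X_G$. Hence, for any $y$ and $D\ge0$,
$$|Y_s-y|\le D\text{ on a neighbourhood of }[G,G+2D]\quad\Longrightarrow\quad G\le\tau\le G+2D.\tag{5.1}$$

If $R=\sup_{s\le2}|Y_s|<1/4$, then $|\tau-1|\le R$, and by (5.1) each choice of $Z$ is within $3R$ of 1. So Lemma 5.1(i), applied to $Y$, gives the upper bound. Part (ii) gives the lower bound for $Z=X_1$. Now let $Z$ be $\tau$, $G$ or $\overline X_1$, and put $\varepsilon=E[1\wedge(Z-1)^2]$.

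*Step 1: if $\varepsilon\to0$ along a sequence of processes, then $\Delta\to0$.* We first show that $P(|X_{1/2}|>1)\to0$. Let $X'_s=X_{1/2+s}-X_{1/2}$.

Suppose $Z=\tau$ or $G$. With probability tending to 1, $\overline X_{3/4}\le1$, $\overline X'_{3/4}\le1$, and there is a record time in $(3/4,5/4)$. Since $X\ge0$ at record times, these events imply $|X_{1/2}|\le1$.

Suppose $Z=\overline X_1$. The strong Markov property gives $P(\overline X_{1/2}>2/3)^2\le P(\overline X_1>4/3)\to0$. Since $\overline X_1=\overline X_{1/2}\vee(X_{1/2}+\overline X'_{1/2})$, we have $0<X_{1/2}\le2/3$ with probability tending to 1.

Every subsequential limit of $X_{1/2}$ is therefore bounded and infinitely divisible, so it is a constant $a/2$. Along such a subsequence, Lemma 5.1 shows that $U(1)\to0$, $A(1)\to a$, and $X_s-as\to0$ in probability, locally uniformly in $s$. It remains to show that $a=1$. This is clear for $Z=\overline X_1$.

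In the other two cases $P(\tau\le5/2)\to1$. To see this for $Z=G$, restart $X$ at its first record time in $[3/4,\infty)$. With probability tending to 1 this produces a record time in $(3/2,5/2)$, while $G<5/4$. It follows that $a>0$. The upper bound, with $t=1/a$, now gives $Z\to1/a$, so $a=1$.

*Step 2: the lower bound.* Fix $\eta\in(0,1/2)$, and put
$$D=\sup_{|s-1|\le\eta}|Y_s-Y_1|,\qquad B=\{|Z-1|<\eta/4\}.$$
Then $P(B^c)\le16\varepsilon/\eta^2$, and $E[1\wedge D^2]\lesssim\eta\Delta$ by Lemma 5.1(i). Define an exceptional event by
$$B_1=\emptyset\ \text{ if }Z=\tau,\qquad B_1=\{D\ge\eta/4\}\ \text{ if }Z=G,\qquad B_1=\{\overline X_{1-\eta}>1-\eta/4\}\ \text{ if }Z=\overline X_1.$$

On $B\setminus B_1$ we have $|Y_1|\le|Z-1|+3D$. Indeed, if $|\tau-1|<\eta$, then $X_{\tau-}\le1\le X_\tau$ gives $|Y_1|\le|\tau-1|+D$. For $G$, combine this with (5.1). For $\overline X_1$, the supremum is approached in $[1-\eta,1]$, so $0\le\overline X_1-X_1\le D$.

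Next we bound the contribution of $B_1$. If $Z=G$, then $|Y_1|\le|Y_{1-\eta}|+D$, and the two terms are independent. Thus
$$E[1\wedge Y_1^2;B_1]\lesssim\Delta^2/\eta+\eta\Delta.$$
If $Z=\overline X_1$, the strong Markov property gives $P(B_1)P(|Y_\eta|<\eta/2)\le P(B^c)$. The second factor is at least $1/2$ when $\Delta/\eta$ is small.

In all cases, when $\Delta/\eta$ is small, Lemma 5.1(ii) gives
$$\Delta\lesssim E[1\wedge Y_1^2]\lesssim\varepsilon/\eta^2+(\eta+\Delta/\eta)\Delta.$$
Choose $\eta$ to be a small absolute constant. By Step 1, the last term can be absorbed on the left whenever $\varepsilon$ is below an absolute threshold. Above that threshold the lower bound is trivial. ∎

**Proof of Theorem 2.1, given Theorem 3.1.** Theorem 2.2, applied under $P_\nu$, shows that (3) and (4) are equivalent. It also proves the statement for $u\downarrow0$.

Let $u\to\infty$. If $\limsup X_t=\infty$, then $P^{(u)}=P$. Only $\nu=0$ is possible, since a positive martingale $e^{\nu X}$ has a finite supremum. So Theorem 2.2 applies again.

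Otherwise $X_t\to-\infty$, and (3) fails for $\nu=0$ because $\overline X_\infty<\infty$. For $\nu>0$,
$$x^2\overline\Pi^+_\nu(x)\le U_\nu(x)=O(1)+2\int_1^xy\overline\Pi^+_\nu(y)\,dy.$$
Also $A_\nu$ is asymptotic to a positive nondecreasing function, the function $I$ of Section 6. Hence (3.2) is equivalent to $U_\nu(x)=o(xA_\nu(x))$, and Theorem 3.1 completes the proof. ∎

For Theorem 2.3, fix $q>0$ and use the notation of (1.1). Let $F$ and $\widehat F$ be the distribution functions of $S$ and $\widehat S$. Both are subadditive, by the strong Markov property. Put $\overline N(x)=N(x,\infty)$ and
$$b(x)=\mathrm d+\int_{(0,x]}yN(dy),\qquad g(x)=1+\overline N(x)+\frac{b(x)}x,\qquad\rho(x)=\frac{b(x)}{xg(x)}.$$
Subadditivity gives $F(x)\asymp Ee^{-S/x}$, so
$$\phi(1/x)-1\asymp g(x)-1,\qquad F(x)\asymp1/g(x).\tag{5.2}$$

**Lemma 5.2.** *For $x>0$,*
$$F(x)\widehat F(x)\asymp\frac q{q+h(x)},\tag{5.3}$$
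$$\overline N(x)=q^{-1}E\,\overline\Pi^+(x+\widehat S).\tag{5.4}$$

**Proof.** We have
$$F(x)\widehat F(x)=P(S\le x,\ S-X_{\mathbf e}\le x)\ge P\big(\sup_{s\le\mathbf e}|X_s|\le x/2\big).$$
By Lemma 5.1(i) this is at least $\frac12P(\mathbf e\le1/(72h(x)))$, which gives the lower bound in (5.3).

For $|\xi|\le1/x$ we have $|\phi(i\xi)|\le2g(x)\lesssim1/F(x)$, and similarly for the dual factor $\widehat\phi$. Since $\phi(-i\xi)\widehat\phi(i\xi)=1-\Psi(\xi)/q$, Lemma 5.1(iii) gives the upper bound.

Finally, compute $P(\tau_v<\mathbf e,\ X_{\tau_v}>v+x)$ by the compensation formula, once for the ladder height process and once for $X$:
$$\int_{[0,v]}\overline N(v+x-z)F(dz)=q^{-1}\int_{[0,v]}E\,\overline\Pi^+(v+x-z+\widehat S)F(dz).$$
Taking Laplace transforms in $v$ gives (5.4). ∎

**Lemma 5.3.** *There is an absolute $\delta_0>0$ such that $W(x)>q$ implies $\rho(2x)\ge\delta_0$, and $W(x)\le q$ implies $\rho(x/2)\le1-\delta_0$.*

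**Proof.** Let $\zeta$ be the minimum of $\mathbf e$ and the time of the first jump exceeding $x$. Put $\gamma_x=A(x)-x(\overline\Pi^+(x)-\overline\Pi^-(x))$. Then $E[e^{\lambda X_s};s<\zeta]=e^{s\Lambda(\lambda)}$ for $\lambda\ge0$, where
$$\Lambda(\lambda)=\lambda\gamma_x+\frac{\sigma^2\lambda^2}2+\int_{|y|\le x}(e^{\lambda y}-1-\lambda y)\Pi(dy)+\int_{y<-x}e^{\lambda y}\Pi(dy)-\overline\Pi(x)-q.$$
In the same notation,
$$W(x)=\frac{2\gamma_x}x+\frac1{x^2}\Big(\sigma^2+\int_{|y|\le x}y^2\Pi(dy)\Big)-\overline\Pi(x).$$
Now $4(e^{z/2}-1-z/2)\le z^2\le e^{2z}-1-2z$ for $|z|\le1$, and $4(e^{-1/2}-1)<-1$. Termwise comparison gives
$$4\Lambda\big(1/(2x)\big)\le W(x)-q\le\Lambda(2/x).$$

If $W(x)>q$, then $e^{2X_s/x}\mathbf 1_{\{s<\zeta\}}$ is a submartingale, bounded by $e^4$ up to time $\tau_x$. Hence
$$e^{-4}\le P(\tau_x<\zeta)\le P(\tau_x<\mathbf e,\ X_{\tau_x}\le2x).\tag{5.5}$$
On the last event, the ladder height process reaches $x$ before it is killed or jumps by more than $2x$. Its mean value just before that happens is $b(2x)/(1+\overline N(2x))$. Markov's inequality gives $e^{-4}\le2\rho(2x)/(1-\rho(2x))$, which is the first assertion.

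If $W(x)\le q$, put $\lambda=1/(2x)$ and $v=x/2$. Then $e^{\lambda X_s}\mathbf 1_{\{s<\zeta\}}$ is a supermartingale. So, starting from $z$, the probability of passing $v$ before $\zeta$ is at most $1\wedge e^{\lambda(z-v)}$. Decompose $\{\tau_v<\mathbf e\}$ according to the last jump exceeding $x$ in $[0,\tau_v]$, if there is one. The compensation formula and the factorisation give
$$1-F(v)\le e^{-1/4}+\frac{F(v)}q\int_{y>x}E\big[1\wedge e^{\lambda(y-\widehat S)}\big]\Pi(dy).$$
For $y>x$, subadditivity shows that the expectation is
$$\int_0^\infty e^{-s}\widehat F(y+2xs)\,ds\le4\widehat F(y)\le8\widehat F(y/2).$$
By (5.4), $q^{-1}\int_{y>x}\widehat F(y/2)\Pi(dy)\le\overline N(v)$. Therefore
$$1-e^{-1/4}\le8F(v)(1+\overline N(v))\lesssim1-\rho(v).\qquad∎$$

**Proof of Theorem 2.3.** Let $w(y)=1\wedge y/u$. We claim that
$$\log g(u)\asymp\int w\,dM_{1/q}=J_1+J_2,\tag{5.6}$$
where $J_1$ and $J_2$ come from the two terms of $M_{1/q}$.

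Put $K=\int w\,dN/g$. By (5.2) and (5.4),
$$K\asymp q^{-1}\int_{y>0}E\big[(wF)(y-\widehat S);\widehat S<y\big]\Pi(dy).$$
The expectation lies between $(wF\widehat F)(y/2)$ and $(wF\widehat F)(y)$. By subadditivity and (5.3), $K\asymp J_1$.

Since $(xg(x))'=1+\overline N(x)$ a.e., we have
$$(\log g)'=-\frac\rho x,\qquad d\rho=\frac{N(dx)}{g(x)}-\rho(1-\rho)\frac{dx}x.$$
Also $g(\infty)=1$ and $\rho(\infty)=0$. Let $a_n=\int_0^\infty w\rho^n\,dx/x$. Then $a_1=\log g(u)+u^{-1}\int_0^u\rho\,dx<\infty$. Integrating $w\,d\rho$ by parts gives
$$\log g(u)=K+a_2.\tag{5.7}$$
The first part of Lemma 5.3 shows that $a_2\ge\delta_0^2J_2$. This proves the lower bound in (5.6).

The jumps of $\rho$ are upward and $\rho\le1$, so
$$d(\rho^n)\le n\frac{N(dx)}{g(x)}-n\rho^n(1-\rho)\frac{dx}x.$$
Moreover $\int w\,d(\rho^n)=-u^{-1}\int_0^u\rho^n\,dx\ge-a_n$. Hence $(n-1)a_n\le nK+na_{n+1}$. Sum over $2\le n\le k$ and use the second part of Lemma 5.3:
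$$a_2\le k^2K+ka_{k+1}\le k^2K+k(1-\delta_0)^{k-1}a_2+kJ_2.$$
For a large absolute $k$ this gives $a_2\lesssim K+J_2$, and (5.6) follows from (5.7).

For $y\in(x/2,x]$ we have $h(y)\ge\overline\Pi(x/2)/4$. Summing over dyadic intervals gives
$$\int_{(0,x]}y\,M_t(dy)\le9x.\tag{5.8}$$

Now take $q=1/C(u)$, so that $F(u)=1-Ee^{-\tau_u/C(u)}$. Part (a) follows from (5.2), (5.6) and (5.8).

For (b), note that $P(S>u)\ge P(S>u/n)^n$ for each $n$. Thus $F(u)\to1$ if and only if $S/u\to0$ in probability, that is, $\phi(1/u)\to1$. Apply (5.2) and (5.6).

It remains to prove the equivalence with (2.3). If $\tau_u/u\to\infty$ in probability, the integral condition follows from what has been proved. If $xW(x)>\delta>0$ along a sequence $x\to L$, then (5.5) with $q=\delta/x$ gives $Ee^{-\delta\tau_x/x}\ge e^{-4}$, which is impossible.

Conversely, assume (2.3) and fix $\delta\in(0,1)$. For $u$ near $L$ we have $W(y)\le1/u$ for all $y\ge\delta u$. When $L=0$, this also uses the fact that $W$ is bounded away from the origin. By (5.8),
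$$\int w\,dM_u\le9\delta+\frac1\delta\int_{(\delta u,\infty)}\frac{\Pi(dy)}{(\delta u)^{-1}+h(y)}=9\delta+o(1).\qquad∎$$

## 6. Proofs for Section 3

Write $\psi(u)=P(\tau_u<\infty)$. Implied constants may now depend on $X$.

Suppose for the moment that (3.1) holds. Write $P^*=P_\nu$, with exponent $\Psi^*$, and $T=\overline\Pi^+_\nu$. Under $P^*$, $e^{-\nu X}$ is a martingale, $E^*e^{-\nu X_1/2}<1$, and $X_t\to\infty$ a.s.

Let $m(x)$ be the $P^*$-mean at time 1 of $X$ with its jumps exceeding $x$ deleted, and put
$$I(x)=m(x)+xT(x).$$
Both $m$ and $I$ increase to $\mu^*$. The function $I$ is concave with right derivative $T$, and $I(x)-A_\nu(x)\to0$. Fix $x_0\ge1$ with $m(x_0)>0$.

The process is transient under both $P$ and $P^*$. So its expected occupation time of an interval of given length is bounded uniformly in the position of the interval. Also $\int_0^1P(X_r\ge0)\,dr>0$. The strong Markov property at $\tau_v$ and the change of measure therefore give, for $v\ge0$,
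$$\int_0^sP^*(v<X_r\le v+R)\,dr\le K_R\,e^{\nu v}P(\tau_v\le s),\tag{6.1}$$
$$e^{\nu v}P(a\le\tau_v\le b)\lesssim\int_a^{b+1}E^*\big[e^{-\nu(X_r-v)};X_r\ge v\big]\,dr,\tag{6.2}$$
where $K_R$ depends only on $R$ and $X$.

The next lemma is used in both directions of Theorem 3.1. It needs information only along a sequence of levels.

**Lemma 6.1.** *Assume (3.1). Let $u\to\infty$ along a sequence for which*
$$\frac{I(\lambda u)}{I(u)}\to1\ \text{ for all }\lambda>0,\qquad I(x)\ge\tfrac12(x/u)^{1/10}I(u)\ \text{ for }x_0\le x\le u.\tag{6.3}$$
*Put $t=u/I(u)$. Then $\tau_u/t\to1$ and $G_{\tau_u-}/t\to1$ in $P^{(u)}$-probability.*

**Proof.** By (6.3), $I(u)\lesssim u^{1/10}$, so $t\gtrsim u^{9/10}$. For fixed $\delta\in(0,1)$ and large $u$,
$$\int_{x_0}^uyT(y)\,dy\le\delta uI(u)+u\big(I(u)-I(\delta u)\big).$$
Hence $tU_\nu(u)/u^2\to0$. By Theorem 2.2, $X_t/u\to1$ in $P^*$-probability, so $t\Psi^*(z/u)\to iz$ for each $z$.

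*Bounds on the exponent.* Write
$$\Psi^*(\xi)=\Psi_0(\xi)+\int_{y>x_0}(e^{i\xi y}-1)\Pi_\nu(dy).$$
Here $\Psi_0$ is continuously differentiable and $\Psi_0'(0)=im(x_0)$. Since $\int_{y>x_0}(y\wedge u)\Pi_\nu(dy)\le I(u)$,
$$t\,|\Psi^*(\xi+\pi/u)-\Psi^*(\xi)|\lesssim1,\qquad|\xi|\le1.\tag{6.4}$$

Choose $\xi_0\le1/x_0$ so that $\operatorname{Im}\Psi_0(\xi)\ge\xi m(x_0)/2$ on $(0,\xi_0]$. Let $1/u\le\xi\le\xi_0$ and $x=1/\xi$. Use $\sin\xi y\ge\xi y/2$ for $x_0<y\le x$. For $y>x$ use Cauchy–Schwarz and $\sin^2\le2(1-\cos)$. This gives
$$|\Psi^*(\xi)|\ge\tfrac12\xi m(x)-\big(2T(x)|\Psi^*(\xi)|\big)^{1/2}.$$
As $m(x)$ and $xT(x)$ are at most $I(u)$, it follows that $|\Psi^*(\xi)|\ge\xi m(x)^2/(32I(u))$.

To bound $m(x)$ from below, put $z=u\xi$ and $Q=5z^{1/9}$. If $x/Q\ge x_0$, concavity and (6.3) give
$$m(x)\ge I(x/Q)-\frac{xT(x)}Q\ge I(u)\Big(\tfrac12(zQ)^{-1/10}-\frac1Q\Big)\ge\frac{I(u)}Q.$$
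If $x/Q<x_0$, then $u\lesssim z^{10/9}$, so $I(u)\lesssim Q$ and $m(x)\ge m(x_0)\gtrsim I(u)/Q$. In either case,
$$t\,|\Psi^*(z/u)|\gtrsim|z|^{7/9},\qquad1\le|z|\le\xi_0u.\tag{6.5}$$

*A smoothed renewal limit.* Let $k(x)=\int e^{i\xi x}\widehat k(\xi)\,d\xi$ be integrable, with $\widehat k$ Lipschitz and supported in $[-\xi_0/2,\xi_0/2]$. For $\theta>0$ put $f_u(z)=\widehat k(z/u)/(\theta-t\Psi^*(z/u))$. Then
$$I(u)\int_0^\infty e^{-\theta r/t}E^*k(X_r-u)\,dr=\int e^{-iz}f_u(z)\,dz=\frac12\int e^{-iz}\big(f_u(z)-f_u(z+\pi)\big)\,dz.$$
By (6.4) and (6.5), the last integrand is $O((1+|z|)^{-14/9})$, uniformly in large $u$. Also $f_u(z)\to\widehat k(0)/(\theta-iz)$. Dominated convergence and Fourier inversion give
$$I(u)\int_0^\infty e^{-\theta r/t}E^*k(X_r-u)\,dr\to e^{-\theta}\int k(x)\,dx.\tag{6.6}$$

Let $k_0(x)=(\sin ax/ax)^4$ with $a=\xi_0/8$. Formula (6.6) applies to
$$k_-(x)=\Big(1-\frac{(x-R)^2}{R^2}\Big)k_0(x-R),\qquad k_+(x)=k_0(x)+k_0(x+1).$$
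We have $k_-\le\mathbf 1_{(0,2R)}$, and $\int k_->0$ for a large fixed $R$. By (6.1) and (6.6),
$$e^{\nu u}\psi(u)\gtrsim1/I(u).\tag{6.7}$$

Next, $e^{-\nu x}\mathbf 1_{\{x\ge0\}}\lesssim k_+(x)$. By (6.6) and the continuity theorem for Laplace transforms, the measures $tI(u)E^*k_+(X_{ts}-u)\,ds$ converge vaguely on $[0,\infty)$ to a point mass at $s=1$. Together with (6.2) and (6.7), this gives, for all $J,\delta>0$,
$$P^{(u)}\big(\tau_u\le Jt,\ |\tau_u/t-1|>\delta\big)\to0.\tag{6.8}$$

*Late passage.* Uniformly in $v\ge0$, (6.2) and (6.5) give
$$e^{\nu v}P(t\le\tau_v\le2t)\lesssim\int_0^\infty\frac rte^{-r/t}E^*k_+(X_r-v)\,dr\le\frac1{I(u)}\int\frac{|\widehat k_+(z/u)|\,dz}{|1-t\Psi^*(z/u)|^2}\lesssim\frac1{I(u)}.$$
By the Markov property at time $jt$ and (6.7),
$$P^{(u)}\big((j+1)t\le\tau_u\le(j+2)t\big)\lesssim P^*(X_{jt}\le u)\le e\,\big(E^*e^{-X_t/u}\big)^j.$$
For large $u$ we have $E^*e^{-2X_t/u}\le1$, so $E^*e^{-X_t/u}\to e^{-1}$ by uniform integrability. Summing over large $j$ and using (6.8) proves the assertion for $\tau_u$.

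*The last maximum.* Let $s=(1-2\delta)t$. If $\tau_u>s+\delta t$ and $G_{\tau_u-}<s$, then $X_{s+\delta t}\le\overline X_s$. By Lundberg's inequality $\psi(v)\le e^{-\nu v}$ and (6.7),
$$P^{(u)}(\tau_u>s+\delta t,\ G_{\tau_u-}<s)\lesssim I(u)P^*(X_{s+\delta t}\le\overline X_s)\le2I(u)\big(E^*e^{-\nu X_1/2}\big)^{\delta t}\to0.$$
Here we used $P^*(\overline X_s-X_s>y)\le e^{-\nu y}$, which follows from time reversal and the martingale property of $e^{-\nu X}$. Since $G_{\tau_u-}\le\tau_u$, the lemma follows. ∎

**Proof of Theorem 3.1.** Assume (3.1) and (3.2). Then $xI'(x)/I(x)\to0$. So $I$ is slowly varying and $I(x)x^{-1/10}$ eventually decreases to 0. Thus (6.3) holds along every sequence, and Lemma 6.1 proves stability with $C(u)\sim u/A_\nu(u)$.

Conversely, suppose that $Z_u/C(u)\to1$ in $P^{(u)}$-probability. We use the following facts about either choice of $Z_u$. It is nondecreasing in $u$, and $Z_u\le\tau_u$. On $\{Z_u>s\}$,
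$$Z_u=s+Z'_{u-X_s},\tag{6.9}$$
where $Z'$ refers to $X'=X_{s+\cdot}-X_s$. For $G_{\tau_u-}$ this holds because, after a record time of $X$ later than $s$, the record times of $X$ and of the shifted process correspond. Finally, under $P^{(u)}$, given $\mathcal F_s$ and on $\{\tau_u>s\}$, the law of $X'$ is $P^{(u-X_s)}$.

*Step 1: the norming grows almost linearly.* Put $\underline C(u)=\inf_{v\ge u}C(v)$. Choose $\eta,K>0$ so that $B_0=\{\eta<\tau_1<\infty,\ X_{\tau_1}\le K\}$ has positive probability. For $u>K$ we have $Z_u>\eta$ on $B_0$, and $P^{(u)}(B_0)\ge P(B_0)$ since $\psi$ is nonincreasing. Hence $\underline C(u)>0$ for large $u$.

Fix a small $\delta>0$, let $s=(1-\delta)C(u)/2$, and put
$$B=\{X_{2s}\le u,\ X_r>u\text{ for some }r>2s\}.$$
Then $\{2s<\tau_u<\infty\}\subset B\subset\{\tau_u<\infty\}$, so $P^{(u)}(B)\to1$. Given $B$, the increments $X_s$ and $X_{2s}-X_s$ are exchangeable, and at least one of them is at most $u/2$. Consequently, for large $u$,
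$$P^{(u)}\big(X_s\le u/2,\ s<Z_u\le(1+\delta)C(u)\big)>1/3.$$
By (6.9), some $v\ge u/2$ satisfies $P^{(v)}\big(Z_v\le(\frac12+2\delta)C(u)\big)\ge1/3$. Stability at $v$ then forces $(1-\delta)C(v)\le(\frac12+2\delta)C(u)$.

Thus, for each $\beta\in(1/2,1)$ and all large $u$,
$$\underline C(u/2)\le\beta\,\underline C(u).\tag{6.10}$$
Iterating gives $\underline C(u)\ge u^{1-o(1)}$.

*Step 2: ruin does not occur in a single ladder step.* Let $a=3C(u)/4$. Suppose that $\tau_1<\infty$, $X_{\tau_1}>u$ and $a<Z_u\le5C(u)/4$. Then $X_a\le1$. By (6.9), the process shifted at time $a$ satisfies $\tau'_{u-1}<\infty$ and $Z'_{u-1}\le C(u)/2$. Let $p$ be the $P$-probability of this last event.

Choose $s_0$ with $P(\tau_1\le s_0)>0$. Restarting at $\tau_1$ gives
$$P(\tau_1\le s_0)\,p\le P\big(\tau_u<\infty,\ Z_u\le s_0+C(u)/2\big)=o(\psi(u)).$$
Hence $P(\tau_1<\infty,\ X_{\tau_1}>u)=o(\psi(u))$.

Let $H$ have drift $\mathrm d_H$, Lévy measure $\Pi_H$, renewal function $V_H$ and killing rate $q_0>0$. By the compensation formula, the last probability is at least $V_H(1)\overline\Pi_H(u)$. So
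$$\overline\Pi_H(u)=o(\psi(u)).\tag{6.11}$$

*Step 3: Cramér's condition holds.* The maximum $\overline X_\infty$ is distributed as the unkilled ladder height process $\mathcal H$ at an independent exponential time of rate $q_0$. The function
$$\kappa(0,-\lambda)=q_0-\mathrm d_H\lambda-\int(e^{\lambda x}-1)\Pi_H(dx)\in[-\infty,q_0],\qquad\lambda\ge0,$$
is nonincreasing and left-continuous, and tends to $-\infty$. Let $\nu=\sup\{\lambda\ge0:\kappa(0,-\lambda)>0\}$ and $\alpha=\kappa(0,-\nu)\ge0$.

Suppose that $\alpha>0$. Then $\kappa(0,-\lambda)=-\infty$ for every $\lambda>\nu$. So for each small $\varepsilon>0$ we can choose $R$ such that $w(x)=e^{\nu x+\varepsilon(x\wedge R)}$ satisfies
$$\mathrm d_H\varepsilon+\int\big(w(x)-e^{\nu x}\big)\Pi_H(dx)=\alpha/2.\tag{6.12}$$
The function $w$ is submultiplicative and at most $e^{(\nu+\varepsilon)x}$. The exponential formula therefore gives $Ew(\mathcal H_s)\le e^{(q_0-\alpha/2)s}$, whence
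$$\int_0^\infty w'(x)\psi(x)\,dx\le Ew(\overline X_\infty)\le2q_0/\alpha.$$
The integral in (6.12) equals $\int_0^\infty(w'(x)-\nu e^{\nu x})\overline\Pi_H(x)\,dx$. For fixed $K$, its part over $[0,K]$ tends to 0 with $\varepsilon$. Hence
$$\liminf_{\varepsilon\downarrow0}\int_K^\infty w'(x)\overline\Pi_H(x)\,dx\ge\alpha/2.$$
It follows that $\sup_{x\ge K}\overline\Pi_H(x)/\psi(x)\ge\alpha^2/(4q_0)$ for every $K$, contrary to (6.11).

Thus $\alpha=0$. So $\nu>0$, and $Ee^{\lambda\overline X_\infty}$ is finite for $\lambda<\nu$ and infinite for $\lambda=\nu$. Since $(Ee^{\lambda X_1})^n\le Ee^{\lambda\overline X_\infty}$ for all $n$, Fatou's lemma gives $Ee^{\nu X_1}\le1$.

This implies $Ee^{\nu\overline X_1}<\infty$, because $P(\overline X_1>x)P(\inf_{s\le1}X_s\ge-K)\le P(X_1\ge x-K)$. If $Ee^{\nu X_1}<1$, we would have
$$Ee^{\nu\overline X_\infty}\le Ee^{\nu\overline X_1}\sum_{n\ge0}(Ee^{\nu X_1})^n<\infty.$$
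This is false, so (3.1) holds.

*Step 4: $\underline C(u)T(u)\to0$.* Put $s=\underline C(u)/2$, and suppose that $sT(u)$ is bounded away from 0 along a sequence $u\to\infty$. Under $P^*$, the process with jumps exceeding $x_0$ deleted has positive mean and is independent of those jumps. So there is $\eta>0$ such that $P^*(X_r>u+1)\ge2\eta$ for $r\in[s/2,s]$ and all large $u$ in the sequence.

Choose $R$ with $P^*(\overline X_s>R)\le\eta\le P^*(\overline X_s\ge R)$. Integrating (6.1), with intervals of length 1, gives
$$\int_u^Re^{\nu v}P(\tau_v\le s)\,dv\gtrsim\int_{s/2}^sP^*(u+1<X_r\le R)\,dr\ge\eta s/2.\tag{6.13}$$

Fix $s_1$ with $P^*(X_r>1\text{ for all }r\ge s_1)\ge1/2$. From any starting point in $[0,R]$, the process stays above $R$ after time $s+s_1$ with $P^*$-probability at least $\eta/2$. Its expected time in $[0,R]$ is therefore at most $2(s+s_1)/\eta$. Integrating (6.2) gives
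$$\int_u^Re^{\nu v}\psi(v)\,dv\lesssim\int_0^\infty E^*\big[e^{-\nu(X_r-R)^+};X_r\ge0\big]\,dr\lesssim s/\eta.\tag{6.14}$$
But $\sup_{v\ge u}P^{(v)}(\tau_v\le s)\le\sup_{v\ge u}P^{(v)}(Z_v\le C(v)/2)\to0$. This contradicts (6.13) and (6.14).

*Step 5: (3.2) holds.* Steps 1 and 4 give $T(x)\le x^{-1+o(1)}$. Hence $I(x)x^{-\varepsilon}\to0$ for every $\varepsilon>0$.

Suppose that $\limsup xT(x)/I(x)>0$. Then for every small $\varepsilon$ there are arbitrarily large $y$ with
$$yT(y)\ge\varepsilon I(y),\qquad I(x)\ge(x/y)^\varepsilon I(y)\ \text{ for }x_0\le x\le y.\tag{6.15}$$
To find one, start at a large point where $I(x)x^{-\varepsilon}$ attains its running minimum. Let $y$ be the first point from there on at which $xT(x)\ge\varepsilon I(x)$. The function $I(x)x^{-\varepsilon}$ decreases between these two points, which gives (6.15).

Take $\varepsilon_n\to0$ and corresponding points $y_n\to\infty$. By Step 4 we may choose them so large that $\underline C(y_n)T(y_n)\le\varepsilon_n^2$. By (6.10), $\underline C(y_n/2)<\underline C(y_n)$. So there is $u_n\in[y_n/2,y_n]$ with
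$$C(u_n)\le\underline C(y_n)\le\varepsilon_ny_n/I(y_n)\le2\varepsilon_nu_n/I(u_n).\tag{6.16}$$

By (6.15), $I(\lambda y_n)/I(y_n)\to1$ for $\lambda\le1$, and concavity extends this to $\lambda>1$. Together with (6.15), this shows that $u_n$ satisfies (6.3). Lemma 6.1 then gives $C(u_n)\sim u_n/I(u_n)$, which contradicts (6.16). Hence $xT(x)/I(x)\to0$, which is (3.2). ∎

## Appendix

**The counterexample of Remark 2.3.** Take $\gamma=-1$, $\sigma=0$ and $\Pi$ symmetric, with $\overline\Pi^+(x)=1/(x\log x)$ for large $x$. The process $X_t+t$ is symmetric and not integrable, so $\limsup X_t/t=\infty$ a.s.

Here $A\equiv-1$ and $U(x)=o(x)$, so $xW(x)\to-2$. The integral in (2.3) is at most $u\overline\Pi^+(u)\to0$. Thus $\tau_u/u\to\infty$ in probability. However, Lemma 5.1(i) gives $X_t/t\to-1$ in probability.

**A threshold at small times.** Let $\ell(x)=\log(1/x)$ and $k(x)=\exp(\ell(x)^\beta)$, where $0<\beta<1$. Take $\sigma=0$, with $\overline\Pi^+=-2k'$ and $\overline\Pi^-=-k'$ near 0. For $\beta>1/2$, it is shown in [10, Appendix] that $\tau_u/u\to0$ in probability as $u\downarrow0$, although $X_t/t\to-\infty$ in probability.

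For every $\beta\in(0,1)$, as $x\downarrow0$ we have $A(x)\sim-k(x)$ and $U(x)=o(xk(x))$. So $xW(x)\to-\infty$, $h(x)\sim k(x)/x$, and $\Pi(dx)/h(x)$ has density asymptotic to $2\beta\ell(x)^{\beta-1}/x$.

Let $y_u$ solve $y_u=uk(y_u)$, so that $\log(y_u/u)\sim\ell(u)^\beta$. The part of the integral in (2.3) over $(u,y_u]$ has order $\ell(u)^{2\beta-1}$. The rest is at most $u\overline\Pi^+(y_u)=O(\ell(u)^{\beta-1})$. By Theorem 2.3, $\tau_u/u$ tends in probability to 0 if and only if $\beta>1/2$, and to $\infty$ if and only if $\beta<1/2$.
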